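\documentclass[]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\title[Fixed points on components of Springer fibers]{Fixed points on components of Springer fibers with three rows or three columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mU}{\mathsf{U}}
\newcommand{\mY}{\mathsf{Y}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\reg}[1]{\underline{#1}\,}

\begin{document}

\begin{abstract}
We consider the problem of deciding which torus fixed points lie on a given component of a Springer fiber in type A. Fresse solved it for hooks, for two rows and for two columns. We prove that it is NP-hard for three rows and also for three columns. For three rows we show that the fixed points on a component can encode an arbitrary Boolean circuit.
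\end{abstract}
\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of any characteristic, $V$ a vector space of dimension $n$ over $\Bbbk$, and $e$ a nilpotent endomorphism of $V$. The Jordan type of $e$ is the Young diagram $\lambda$ whose row lengths are the sizes of the Jordan blocks. We call the blocks \emph{colors}. Fix a basis $v_{c,j}$, $1\le j\le\lambda_c$, with $ev_{c,j}=v_{c,j-1}$ and $v_{c,0}=0$. We write $[i]=\{1,\dots,i\}$.

The Springer fiber $\cB_e$ is the variety of complete flags $F$ in $V$ with $eF_i\subset F_{i-1}$ for all $i$. For a standard tableau $T$ of shape $\lambda$, let $\cB_T\subset\cB_e$ be the set of flags such that, for all $i$ and $j$,
$$\dim(F_i\cap\ker e^j)=\#\{\text{entries $\le i$ in the first $j$ columns of $T$}\}.$$
By Spaltenstein \cite{S}, the closures $K_T=\overline{\cB_T}$ are the irreducible components of $\cB_e$, and each has dimension $\sum_c(c-1)\lambda_c$.

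The torus $S$ that rescales each Jordan block commutes with $e$, so it acts on every $K_T$. Its fixed points in $\cB_e$ are indexed by the words $u=u_1\cdots u_n$ in which each color $c$ occurs $\lambda_c$ times. The flag $F_u$ is obtained by reading $u$ from the left and adding the vector $v_{c,j}$ at the $j$th occurrence of $c$.

The \emph{fixed point problem} asks, given $T$ and $u$, whether $F_u\in K_T$. It was posed by Fresse \cite{F}, who asked for a combinatorial answer. Each $K_T$ is the closure of the intersection of $\cB_e$ with a Schubert cell that can be read off from $T$ \cite{PR}. The problem is therefore also a case of the question, in Tymoczko's list of open problems \cite[Section 6]{T}, of which fixed points lie in the closure of a Springer cell.

Fresse \cite{F} solved the problem when $\lambda$ is a hook, has two rows or has two columns, relying in part on descriptions of the components by Vargas \cite{V} and Fung \cite{Fu}. His answer is a list of dominance relations between Young diagrams, and it can be tested in polynomial time. The components in these cases are by now known in detail: see \cite{GNST, SP} for two rows and \cite{C} for the smooth components with two columns. For general $\lambda$, Karp and Precup \cite{KP} determined the components that are Richardson varieties, whose fixed points therefore form Bruhat intervals. As far as we know, the problem was open for three rows and for three columns.

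We prove that in each of these two cases it is NP-hard (Theorems \ref{rows} and \ref{columns}). So, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable criterion exists, and Fresse's bounds of two rows and two columns cannot be raised. For three rows we obtain a stronger statement, which does not depend on any conjecture in complexity theory: every nonempty set of binary strings occurs as a slice of the set of fixed points of a component. The size of the tableau is polynomial in the size of a circuit defining the set.

For three rows we regard flags as polygons in the building of $PGL_3$, following Fontaine, Kamnitzer and Kuperberg \cite{FKK}, and we use the cells of Gaussent and Littelmann \cite{GL}. Our moves $\mU$, $\mY$ and $\mH$ are geometric forms of the growth rules for webs of Khovanov and Kuperberg \cite{KK}. The difficulty is that $\mH$ is only birational, so it does not determine what happens to fixed points on taking closures. We isolate a composite move $\mG$ for which this can be determined exactly, and show that it is enough to simulate circuits. For three columns we use a direct deformation argument.

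\subsection{Organization of the paper}
Section 2 describes the components for three rows as closures of cells. Section 3 follows fixed points through the local moves and states the two theorems. The combinatorial lemmas used in their proofs are collected in Appendix A. Appendix B computes the closure needed for three columns.

\section{Components of three-row Springer fibers}

Let $\mathcal O=\Bbbk[[t]]$ and $\mathcal K=\Bbbk((t))$, and let $f_1,f_2,f_3$ be the standard basis of $\mathcal K^3$. A \emph{vertex} is a homothety class of $\mathcal O$-lattices in $\mathcal K^3$, that is, a point of the affine Grassmannian of $PGL_3$. We write $A\to B$ if there are representatives $A\subset B$ with $\dim B/A=1$. The \emph{plane of $B$} is the projective plane of $t^{-1}B/B$. Its points are the vertices $P$ with $B\to P$, its lines are the vertices $Q$ with $Q\to B$, and $P$ lies on $Q$ exactly when $P\to Q$.

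For $\nu\in\mathbb Z^3$ put $L_\nu=\bigoplus_c t^{-\nu_c}\mathcal Of_c$. Given a \emph{pattern} $\varepsilon\in\{+,-\}^n$, let $X_\varepsilon$ be the variety of paths $(A_0,\dots,A_n)$ with $A_0=L_0$, where $A_{i-1}\to A_i$ if $\varepsilon_i=+$ and $A_{i-1}\leftarrow A_i$ if $\varepsilon_i=-$. It is a tower of $\mathbb P^2$-bundles. A path is \emph{closed} if $A_n=A_0$.

We use positive letters $1,2,3$ and negative letters $\bar1,\bar2,\bar3$, with the convention $\bar{\bar a}=a$. The letters $c$ and $\bar c$ have color $c$. Their weights are $\epsilon_c$ and $-\epsilon_c$ in $\mathbb Z^3/\mathbb Z(1,1,1)$, where $\epsilon_c$ is the standard basis vector. A word $w$ gives the path $p_w=(L_{\nu_0},\dots,L_{\nu_n})$, where $\nu_i$ is the total weight of the first $i$ letters. The diagonal torus $S$ acts on $X_\varepsilon$, and its fixed points are the $p_w$ with $w$ of pattern $\varepsilon$.

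Let $N\subset GL_3(\mathcal K)$ be the group of lower unitriangular matrices. By the Iwasawa decomposition, each vertex lies in the $N$-orbit of exactly one vertex $L_\nu$. We call $\nu$ its weight. The \emph{label} of a point or line $C$ in the plane of $B$ is the letter whose weight is the weight of $C$ minus that of $B$. The stabilizer of $B$ in $N$ acts on the plane of $B$ through a maximal unipotent subgroup of $GL_3(\Bbbk)$. This subgroup fixes a point $o$ and a line $\ell$ through $o$, and the labels name its orbits:
\begin{equation}\label{labels}
\begin{array}{llll}
\text{points:}& 1\text{ if not on }\ell, & 2\text{ if on $\ell$ and $\ne o$}, & 3\text{ if equal to }o;\\
\text{lines:}& \bar3\text{ if not through }o, & \bar2\text{ if through $o$ and $\ne\ell$}, & \bar1\text{ if equal to }\ell.
\end{array}
\end{equation}
Let $C_w$ be the set of paths in which $A_i$ has label $w_i$ in the plane of $A_{i-1}$, for every $i$. These are the cells of \cite{GL} in our setting, and they partition $X_\varepsilon$. By \eqref{labels}, $C_w$ is a tower of affine space bundles. It is locally closed and irreducible of dimension
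$$d(w)=\sum_i d(w_i),\qquad d(c)=3-c,\quad d(\bar c)=c-1.$$

A closed path with pattern $(+,\dots,+)$ has length $3m$ for some $m$, and it lifts uniquely to a chain of lattices from $L_0$ to $t^{-m}L_0$. These paths therefore form the Springer fiber of $e=t$ acting on $t^{-m}L_0/L_0$, which has Jordan type $(m,m,m)$. With $v_{c,j}=t^{-j}f_c$ we have $p_u=F_u$. For a standard tableau $T$, let $w(T)$ be the word whose $i$th letter is the row containing $i$.

\begin{prop}\label{cells}
If $T$ has shape $(m,m,m)$, then $K_T=\overline{C_{w(T)}}$. Conversely, let $w$ be a word in positive letters such that every path in $C_w$ is closed. Then $w=w(T)$ for a standard tableau $T$ of some shape $(m,m,m)$.
\end{prop}
\begin{proof}
Let $\nu_i$ be the shape formed by the entries $\le i$ of $T$. A path in $C_{w(T)}$ lifts to the lattices $h_1\cdots h_iL_{\nu_i}$, where $h_i\in N$ stabilizes $L_{\nu_{i-1}}$. If $h\in N$ stabilizes $L_\nu$, then $h_{ab}\in t^{\nu_b-\nu_a}\mathcal O$ for $a>b$. When $\nu$ is a partition, this shows that $h$ stabilizes $L_0$. So $t$ has Jordan type $\nu_i$ on the $i$th lattice modulo $L_0$. In particular the path is closed, and $C_{w(T)}\subset\cB_T$. As $d(w(T))=3m=\dim K_T$, the first statement follows.

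For the converse, $p_w$ is closed, so each color occurs in $w$ the same number $m$ of times. Then $\overline{C_w}$ is an irreducible subvariety of $\cB_e$ of dimension $3m$. Hence it equals $\overline{C_{w(T)}}$ for some $T$. Two cells with the same closure meet, so $w=w(T)$.
\end{proof}

\section{Fixed points of components}

\subsection{Local moves}
In the next definition $a,b,c$ are letters of the same sign and of three different colors.

\begin{definition}
A \emph{move} is one of the following rules, applied at a specified position of a word.
$$\begin{array}{c|l|l|l}
&\text{signs}&\text{outputs}&\text{other inputs}\\ \hline
\mU&{\pm}{\mp}\ \mapsto\ \emptyset& a\bar a\ \mapsto\ \emptyset&\text{no output}\\
\mY&{\pm}{\pm}\ \mapsto\ {\mp}& ab\ \mapsto\ \bar c&\text{no output}\\
\mH&{\pm}{\mp}\ \mapsto\ {\mp}{\pm}& a\bar b\ \mapsto\ \bar ba&\text{illegal}\\
\mG&{\pm}{\mp}{\pm}\ \mapsto\ {\mp}{\mp}& c\bar cc\ \mapsto\ \bar a\bar b\ \text{ and }\ \bar b\bar a&\text{illegal}
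\end{array}$$
A \emph{program} is a sequence of moves that can be applied in turn to a given pattern. A \emph{run} on a word applies the moves in order, choosing one output each time, and stops if there is none. The program is \emph{safe} on the word if no run reaches an illegal input. It \emph{accepts} the word if some run completes the program and ends with the empty word.
\end{definition}

Let $I$ be a move taking the pattern $\varepsilon$ to $\varepsilon'$, and let $Z\subset X_{\varepsilon'}$ be closed and $S$-stable. We define a closed $S$-stable subset $I^*Z\subset X_\varepsilon$ by changing paths at the position of the move.
\begin{itemize}
\item For $\mU$, replace a vertex $A$ by $A,B,A$. Here $B$ is any point, or any line, in the plane of $A$, according to the signs. This gives a $\mathbb P^2$-bundle over $Z$.
\item For $\mY$, replace $A\leftarrow C$ by $A\to B\to C$, where $B$ is any point on the line $C$ in the plane of $A$. This gives a $\mathbb P^1$-bundle over $Z$.
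\item For $\mH$, consider $A\to B\leftarrow C$ with $A\ne C$. The lines $A$ and $C$ in the plane of $B$ meet in a point $M$. Replace this part of the path by $A\leftarrow M\to C$. In the plane of $M$, the line $B$ joins the points $A$ and $C$. So this \emph{flip} is an isomorphism between the open subsets $\{A\ne C\}$ of the two path varieties. Let $\mH^*Z$ be the closure of the flip of $Z\cap\{A\neq C\}$.
\item On patterns, $\mG$ is $\mH$ applied to the last two signs, followed by $\mY$ applied to the first two. Put $\mG^*Z=\mH^*\mY^*Z$.
\end{itemize}
For the opposite signs, reverse the arrows and exchange points and lines.

\begin{lem}\label{exact}
Suppose that $I$ is legal on $u$. Then $p_u\in I^*Z$ if and only if $p_{u'}\in Z$ for some output $u'$ of $I$ on $u$.
\end{lem}
\begin{proof}
For $\mU$ and $\mY$ this follows from the definitions, because the letters $a\bar b$ return to their starting vertex only if $a=b$, and the letters $ab$ span a triangle only if $a\ne b$. For $\mH$, legality says that $p_u$ lies in the open set $\{A\ne C\}$. There the flip is an isomorphism, and it takes $p_u$ to $p_{u'}$.

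For $\mG$ we may take $c$ positive, as the other case is dual. The relevant part of $p_u$ is $A\to C\leftarrow A\to C$.

$(\Rightarrow)$ Let $\pi$ forget the inner vertices of the part of the path being changed: two vertices in $X_\varepsilon$ and one in $X_{\varepsilon'}$. The set $\pi(Z)$ is closed, since $Z$ is projective, and it contains the image of a dense subset of $\mG^*Z$. So it contains $\pi(p_u)$. The fiber of $Z$ over $\pi(p_u)$ is nonempty, projective and $S$-stable. By Borel's fixed point theorem it contains some $p_{u'}$. The word $u'$ arises from $u$ by replacing $c\bar cc$ with two negative letters of total weight $\epsilon_c$. These can only be $\bar a\bar b$ or $\bar b\bar a$.

$(\Leftarrow)$ The relevant part of $p_{u'}\in Z$ is $A\leftarrow B\leftarrow C$. Since $A\to C$, the point $A$ lies on the line $C$ in the plane of $B$. Let $P\ne C$ be another line through $A$. The path containing $A\to P\to B\leftarrow C$ lies in $\mY^*Z$. Its flip replaces $B$ by the intersection of $P$ and $C$, which is $A$. So the path containing $A\to P\leftarrow A\to C$ lies in $\mG^*Z$. Letting $P$ tend to $C$ gives $p_u\in\mG^*Z$.
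\end{proof}

\begin{lem}\label{generic}
The set $I^*\overline{C_{w'}}$ is either empty or equal to $\overline{C_w}$, where $w$ is obtained from $w'$ by the following substitutions:
$$\begin{array}{ll}
\mU:&\emptyset\mapsto 1\bar1\ \text{ or }\ \bar33,\text{ according to the signs};\\
\mY:&\bar1\mapsto23,\quad \bar2\mapsto13,\quad \bar3\mapsto12,\quad 1\mapsto\bar3\bar2,\quad 2\mapsto\bar3\bar1,\quad 3\mapsto\bar2\bar1;\\
\mH:&a\bar b\leftrightarrow\bar ba\ \ (a\ne b),\quad 2\bar2\leftrightarrow\bar11,\quad 3\bar3\leftrightarrow\bar22.
\end{array}$$
For $\mG$ one substitutes first for $\mY$ and then for $\mH$. The empty set occurs exactly when $\mH$ meets $1\bar1$ or $\bar33$.
\end{lem}
\begin{proof}
For $\mU$ and $\mY$, the variety $I^*\overline{C_{w'}}$ is irreducible of dimension $d(w')+2$ and $d(w')+1$ respectively. In each case this is $d(w)$. So it suffices to check that a general member lies in $C_w$, which we read off from \eqref{labels}. A general point has label $1$, and a general line has label $\bar3$. A general point on a line with label $\bar1,\bar2,\bar3$ has label $2,1,1$ respectively. A general line through a point with label $1,2,3$ has label $\bar3,\bar3,\bar2$ respectively. The second new letter is then determined by the weights.

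For $\mH$, let $w'$ contain $a\bar b$, with $a,b$ positive and possibly equal. Then $A$ and $C$ are lines with labels $\bar a$ and $\bar b$ in the plane of $B$, and for given $A,B$ the line $C$ is arbitrary with this label. If $a=b=1$, both lines equal $\ell$ and we get the empty set. Otherwise they are distinct for a general path. Their intersection has the third color as its label if $a\ne b$. It has label $3$ if $a=b=2$, and in general it has label $1$ if $a=b=3$. This gives the listed substitutions. The flip preserves dimension and $d(w)=d(w')$, so we obtain $\overline{C_w}$. The inverse flip gives the inverse substitutions. These cover all remaining cases except $\bar33$, where $A=C=o$.
\end{proof}

\begin{prop}\label{program}
Let $\Pi$ be a program taking the pattern $(+,\dots,+)$ of length $n>0$ to the empty pattern. Suppose that it is safe on some word that it accepts. Then $n=3m$, and one can compute in polynomial time a standard tableau $T$ of shape $(m,m,m)$ with the following property. Whenever $\Pi$ is safe on $u$, we have $p_u\in K_T$ if and only if $\Pi$ accepts $u$.
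\end{prop}
\begin{proof}
Write $\Pi=(I_1,\dots,I_l)$ and put $Z=I_1^*\cdots I_l^*X_\emptyset$, where $X_\emptyset=C_\emptyset$ is a point. By Lemma \ref{exact} and induction, if $\Pi$ is safe on $u$, then $p_u\in Z$ exactly when $\Pi$ accepts $u$. In particular $Z\neq\emptyset$. By Lemma \ref{generic}, $Z=\overline{C_w}$ for a word $w$ obtained by at most $2l$ substitutions. No operation $I^*$ changes the last vertex of a path, so all paths in $Z$ are closed. Proposition \ref{cells} now gives $w=w(T)$ and $Z=K_T$.
\end{proof}

\subsection{Fixed points for three rows}
Put $\rho(0)=123$ and $\rho(1)=213$.

\begin{thm}\label{rows}
Let $\Phi(x,y)$ be a satisfiable Boolean circuit with inputs $x\in\{0,1\}^k$ and $y\in\{0,1\}^l$. One can compute in polynomial time a standard tableau $T$ of some shape $(m,m,m)$ and a word $g$ such that, for every $x$,
$$F_{g\,\rho(x_1)\cdots\rho(x_k)}\in K_T\quad\Longleftrightarrow\quad\Phi(x,y)=1\text{ for some }y.$$
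Consequently the fixed point problem is NP-hard for the Jordan types $(m,m,m)$.
\end{thm}
\begin{proof}
Encode $0$ by $1\bar1$ and $1$ by $2\bar2$. Lemma \ref{circuit} constructs in polynomial time a word $g'$ and a program $\Pi'$ with the following property. On the word $g'$ followed by the encoding of $x$, the program is safe, and it accepts exactly when $\Phi(x,y)=1$ for some $y$.

Obtain $g$ from $g'$ by replacing $\bar1,\bar2,\bar3$ with $23,13,12$. Moves $\mY$, at positions that do not depend on $x$, turn $g\,\rho(x_1)\cdots\rho(x_k)$ into $g'$ followed by the encoding of $x$. Let $\Pi$ consist of these moves followed by $\Pi'$. Since $\Phi$ is satisfiable, Proposition \ref{program} applies and provides $T$. The words $g\,\rho(x_1)\cdots\rho(x_k)$ are rearrangements of one another, so they all index flags in $\cB_e$. This proves the first statement.

Given a Boolean formula $\Psi(y)$, take $k=1$ and $\Phi=\neg x_1\vee\Psi(y)$, which is satisfiable. Then $F_{g\,\rho(1)}\in K_T$ if and only if $\Psi$ is satisfiable. Satisfiability is NP-complete \cite{GJ}, so the second statement follows.
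\end{proof}

\subsection{Fixed points for three columns}
Let $E$ be a set of $k$ elements with three linear orders, and let $E_{r,i}$ consist of the first $i$ elements in the $r$th order. Let $I_1,I_2,I_3\subset[k]$ have the same size $s$, with $1\le s\le k/3$. We call $D\subset E$ a \emph{solution} for these data if
\begin{equation}\label{solution}
|D|=s\quad\text{and}\quad|D\cap E_{r,i}|\ge|I_r\cap[i]|\quad\text{for all $r\in[3]$, $i\in[k]$}.
\end{equation}

\begin{thm}\label{columns}
From these data one can compute in polynomial time a standard tableau $T$ of shape $(3^{2k})$ and a word $u$ such that $F_u\in K_T$ if and only if a solution exists. Consequently the fixed point problem is NP-hard for the Jordan types $(3,\dots,3)$.
\end{thm}
\begin{proof}
The tableau and the word are written down in Section \ref{tableau}. There we also introduce closed conditions \eqref{ineq} on a flag $F$ and a $k$-dimensional subspace $W\subset\ker e$.

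Suppose that $F_u\in K_T$. The flags that satisfy \eqref{ineq} for some $W$ form a closed set, because the Grassmannian is projective. This set contains $\cB_T$ by Lemma \ref{stratum}, so it contains $F_u$. The subspaces $W$ that serve for $F_u$ form a nonempty $S$-stable projective variety, so one of them is fixed by $S$. Lemma \ref{stable} then gives a solution.

Conversely, a solution gives by Lemma \ref{curve} a family of flags $F(\xi)$, $\xi\in\Bbbk$, with $F(0)=F_u$ and with $F(\xi)\in K_T$ for $\xi\ne0$. Hence $F_u\in K_T$.

The last statement follows from Lemma \ref{matching}.
\end{proof}

\begin{rmk}
Both reductions are deterministic many-one reductions, and they do not depend on $\Bbbk$. Unless $\mathrm{NP}=\mathrm{coNP}$, the relation $F_u\notin K_T$ therefore has no certificates that can be verified in polynomial time, for three rows or for three columns. Under this hypothesis one cannot even describe the fixed points by an exponentially long list of inequalities, if each inequality can be written down, recognized and tested in polynomial time.
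\end{rmk}

\begin{rmk}
We do not know whether the fixed point problem belongs to NP. The theorems also leave open some narrower families of Jordan types, such as $(a,b,1,\dots,1)$ and its transpose.
\end{rmk}

\appendix
\section{Combinatorial lemmas}

We first show that programs can evaluate circuits. A \emph{macro} is a pair $(g,\Pi)$ of a word and a program. To run it on a word $z$ is to run $\Pi$ on $gz$. When we say that a macro performs an operation on a set of words with a common pattern, we mean that one macro serves for all of them and is safe on each.

A macro can be run on an initial segment of a longer word. Macros can also be composed. To run $(g_1,\Pi_1)$ and then $(g_2,\Pi_2)$, take the word $g_2g_1$, apply $\Pi_1$ shifted by the length of $g_2$, and then apply $\Pi_2$. The lengths of the words and of the programs add. So in describing a macro we may write a fixed letter at the left end at any time. All the macros below are constructed in time polynomial in the length of their input, and in Lemma \ref{circuit} in the size of the circuit.

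A word \emph{avoids} a color if none of its letters has that color. Once a color $c$ is fixed, we write $a^*$ for the letter whose sign is opposite to that of $a$ and whose color differs from both $c$ and the color of $a$. This is an involution on the letters that avoid $c$.

\begin{lem}\label{basic}
Fix a color $c$ and a pattern. On the words $z$ of this pattern that avoid $c$, there are macros performing the following operations.
\begin{enumerate}
\item Apply $*$ to the letters in prescribed positions.
\item Append a prescribed letter of color $c$.
\item Append $a\bar a$, where $a$ has a prescribed sign and avoids $c$. Both choices of $a$ occur as outputs.
\item Given $z$ followed by a letter of prescribed sign, give no output if that letter has color $c$, and leave the word unchanged otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that the first $i-1$ letters all have the sign opposite to that of the $i$th letter $a$. Write at the left end the letter of color $c$ with the sign of $a$. Carry it to the right by $i-1$ moves $\mH$, which are legal because $z$ avoids $c$. Then apply $\mY$. The effect is to replace $a$ by $a^*$. Working from left to right, we can thus give the first $j$ letters any common sign. Doing this for $j=|z|,|z|-1,\dots,1$ produces any pattern. Since $*$ is an involution that changes signs, the resulting word is determined by its pattern.

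(2) By (1), give all letters the sign opposite to that of the new letter. Write the new letter at the left end, carry it across by moves $\mH$, and restore the signs.

(3) Use (2) three times to append $c\bar cc$, and apply $\mG$. This appends $\bar a\bar b$ or $\bar b\bar a$. Now apply $*$ to the first or to the second new letter, according to the sign required.

(4) Insert after $z$ the letter of color $c$ with the prescribed sign, and apply $\mY$ to it and the last letter $a$. There is no output if $a$ has color $c$. Otherwise we get $za^*$, and (1) restores $za$.
\end{proof}

Let $b,x,y$ be letters of the same sign and of arbitrary colors. Applying $\mY$ twice to $bx\bar y$, each time to the first two letters, has the following effect:
\begin{equation}\label{absorb}
b\,x\,\bar y\ \mapsto\ \begin{cases} b&\text{if }y=x\ne b,\\ x&\text{if }y=b\ne x,\\ \text{no output}&\text{otherwise.}\end{cases}
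\end{equation}

\begin{lem}\label{recolor}
Let $c\ne c'$ be colors. Consider the words $x_1\bar y_1\cdots x_m\bar y_m$ that avoid $c$, where all $x_i,y_i$ are positive. There is a macro that gives no output unless $x_i=y_i$ for all $i$. In that case its only output is the same word with the colors $c$ and $c'$ exchanged.
\end{lem}
\begin{proof}
The moves are symmetric in the colors, so let $c=3$ and $c'=1$. Write $\hat1=2$ and $\hat2=1$. Using Lemma \ref{basic} for the color $3$, replace each block $x\bar y$ by $x\,\bar d\,d\,\bar y$, where $d\in\{1,2\}$ is arbitrary. Then apply $*$ to the last two letters of the block, which becomes
$$x\ \bar d\ \overline{\hat d}\ \hat y.$$

We now treat the blocks from left to right. Everything to the left of the current block will avoid $1$, so Lemma \ref{basic} is available for the color $1$. Insert $\bar bb$ in front of the block, with $b\in\{2,3\}$ arbitrary. Apply \eqref{absorb} to $b\,x\,\bar d$, and use Lemma \ref{basic}(4) to discard the run if the resulting letter has color $1$. In the second case of \eqref{absorb} we have $d=b=2$ and $x=1$, so this case is discarded. The surviving runs are those with $d=x\ne b$, and for them the block reads
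$$\bar b\ b\ \overline{\hat x}\ \hat y.$$
Apply $*$, for the color $1$, to the first two letters. They become $h\bar h$, where $\{b,h\}=\{2,3\}$. Apply \eqref{absorb} to the last three letters and discard the color $1$ as before. The surviving runs are those with $\hat y=\hat x\ne h$, and the block becomes $h\bar h$.

So a run survives exactly when $x=d=y$, $b\ne x$ and $h\ne\hat x$. For $x=1$ these conditions say $h=3$, and for $x=2$ they say $h=2$.
\end{proof}

Write $\reg x=x\bar x$ for a positive letter $x$, and call this word a \emph{register}. A \emph{tape} is a word $\reg{x_1}\cdots\reg{x_m}$ with all $x_i\in\{1,2\}$.

\begin{lem}\label{tape}
There are macros performing the following operations at any prescribed place in a tape.
\begin{enumerate}
\item Insert $\reg1$, or delete a register.
\item Insert a register, where both $\reg1$ and $\reg2$ occur as outputs.
\item Replace $\reg x$ by $\reg x\reg x$.
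\item Delete three consecutive registers if they are not all equal, and give no output if they are.
\end{enumerate}
\end{lem}
\begin{proof}
Any prescribed letter can be appended to a tape. For the color $3$ this is Lemma \ref{basic}(2). For another color $c$, first exchange $3$ and $c$ on the tape by Lemma \ref{recolor}, then append the letter, and then exchange the colors on the tape again. It follows that a macro $(g,\Pi)$ can be run after any number of initial registers: insert the letters of $g$ there, starting with the last, and apply the shifted program. So it suffices to perform each operation at the left end, where we need only one fixed macro.

Operation (1) is immediate, using $\mU$ to delete, and (2) is Lemma \ref{basic}(3). For (3), use Lemma \ref{basic}(3) to obtain $x\,\bar d\,d\,\bar x$ with $d\in\{1,2\}$ arbitrary. Apply Lemma \ref{recolor} to these four letters twice, exchanging two colors and then exchanging them back. Only the runs with $d=x$ survive.

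For (4), let the registers be $\reg{x_1}\reg{x_2}\reg{x_3}$ and let $\gamma$ be the cycle $1\mapsto2\mapsto3\mapsto1$. By Lemma \ref{recolor}, apply the exchanges $(3\,2)$ and then $(2\,1)$ to the first two registers. Next apply $(1\,3)$ and then $(3\,2)$ to the first register. The three values become
$$\gamma^2x_1\in\{3,1\},\qquad\gamma x_2\in\{2,3\},\qquad x_3\in\{1,2\}.$$
They are pairwise different only when they are $(3,2,1)$ or $(1,3,2)$, that is, when $x_1=x_2=x_3$.

Now use (2) and (3) to write $c\bar cc\bar c$ at the left end, with $c\in\{1,2\}$ arbitrary. Apply $\mG$ to the first three letters, obtaining $\bar a\bar b\bar c$, where $a$ is either color other than $c$. Then apply $\mY$ to $\bar b\bar c$. We get $\bar aa$, and each $a\in\{1,2,3\}$ occurs in some run. By \eqref{absorb}, the letter $a$ can absorb the three registers one after another exactly when it differs from all three values. A move $\mU$ then removes $\bar aa$. So some run survives exactly when $x_1,x_2,x_3$ are not all equal.
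\end{proof}

From now on $\reg1$ encodes false and $\reg2$ encodes true.

\begin{lem}\label{circuit}
For every Boolean circuit $\Phi(x,y)$ there is a macro with the following property. On the tape encoding $x$, its output is the empty word if $\Phi(x,y)$ is true for some $y$, and it has no output otherwise.
\end{lem}
\begin{proof}
We use the operations of Lemma \ref{tape}. From adjacent registers $\reg x\reg y$, produce $\reg x\reg x\reg y\reg z\reg z\reg y$ with $z$ arbitrary. Apply operation (4) to the second, third and fourth registers, leaving $\reg x\reg z\reg y$. Expand this to
$$\reg1\reg x\reg z\reg z\reg z\reg y\reg1$$
and apply (4) to the first three and to the last three registers. The result is $\reg z$, subject to three conditions: $x,y,z$ are not all equal, $x\vee z$ is true, and $y\vee z$ is true. Together these say that $z=x\uparrow y$, where $x\uparrow y=\neg(x\wedge y)$.

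Copying and $\uparrow$ allow us to exchange adjacent registers by the usual planar crossover (see \cite{M}). First, the steps
$$(x,y)\mapsto(x,\ x\uparrow y,\ y)\mapsto\big(x\uparrow(x\uparrow y),\ (x\uparrow y)\uparrow y\big)\mapsto x\oplus y$$
compute the sum modulo $2$. Then the steps
$$(x,y)\mapsto(x,\ x\oplus y,\ y)\mapsto\big(x\oplus(x\oplus y),\ (x\oplus y)\oplus y\big)=(y,x)$$
perform the exchange.

Rewrite $\Phi$ using only the gate $\uparrow$. Insert an arbitrary register for each input $y_i$. For each gate in turn, copy its two inputs, carry the copies to the right end by exchanges, and apply $\uparrow$. Delete all registers except the output $\reg z$ of the circuit. Finally form $\reg1\reg1\reg z$ and apply (4). The length of the tape and the number of operations are polynomial in the size of $\Phi$.
\end{proof}

The last lemma concerns the data used for three columns.

\begin{lem}\label{matching}
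It is NP-hard to decide whether \eqref{solution} has a solution.
\end{lem}
\begin{proof}
We reduce from numerical three-dimensional matching, which is NP-complete \cite[problem SP16]{GJ}. An instance consists of an integer $b$ and three multisets $\mathcal A_1,\mathcal A_2,\mathcal A_3$ of $s$ integers each, with total sum $sb$. It asks whether their elements can be arranged in $s$ triples $(a_1,a_2,a_3)$, with $a_r\in\mathcal A_r$, each of sum $b$.

Let $E$ consist of $3s$ copies of every triple of values $(a_1,a_2,a_3)$ with $a_r\in\mathcal A_r$ and sum $b$. We may assume that each value in $\mathcal A_r$ occurs as an $r$th coordinate, since otherwise the answer is negative. In particular $|E|\ge3s$. Let the $r$th order list $E$ by increasing $r$th coordinate, with ties broken arbitrarily. The elements with $r$th coordinate $a$ occupy an interval of at least $3s$ positions. If $a$ has multiplicity $\mu$ in $\mathcal A_r$, put the last $\mu$ positions of this interval in $I_r$.

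An arrangement in triples gives a set $D$ with exactly $\mu$ elements in each such interval, and this is a solution. Conversely, let $D$ be a solution. Its $j$th element in the $r$th order comes no later than the $j$th position in $I_r$. So the $r$th coordinate of this element is at most the $j$th smallest member of $\mathcal A_r$. Summing over $j$ and $r$ gives $sb$ on both sides, so all these inequalities are equalities. Hence the $r$th coordinates of the elements of $D$ form the multiset $\mathcal A_r$, and $D$ is an arrangement in triples.
\end{proof}

\section{Closures for three columns}

\subsection{The tableau and the fixed point}\label{tableau}
We keep the data $E,k,s,I_r$ of Theorem \ref{columns}. Let $R$ be a set of $k$ further colors. Choose disjoint subsets $R_0,R_1,R_2\subset R$ of size $s$, and put $R_3=R_0$. The space $V$ has basis $v_{c,j}$, with $c\in E\sqcup R$ and $j\in[3]$. Write $n_r=2kr$.

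Let $u=u^1u^2u^3$. The word $u^r$ has length $2k$ and lists, one after another,
\begin{enumerate}
\item the set $R\setminus R_{r-1}$, in any order;
\item the set $E$, in its $r$th order;
\item the set $R_r$, in any order.
\end{enumerate}
Every color occurs three times in $u$.

Put $J_r=[k-s]\cup\{k-s+i:i\in I_r\}\subset[2k]$ and $j_r(i)=|J_r\cap[i]|$. Define $T$ by placing the entry $n_{r-1}+i$, for $i\in[2k]$, in the following column:
$$\begin{array}{c|ccc} &r=1&r=2&r=3\\ \hline i\in J_r&1&1&2\\ i\notin J_r&2&3&3\end{array}$$
We have $|J_r|=k$ and $j_r(i)\ge i-j_r(i)$ for all $i$. So the column lengths are weakly decreasing at every stage, and $T$ is standard of shape $(3^{2k})$.

For a subspace $W\subset\ker e$ of dimension $k$, put $W_0=0$ and let $W_r$ be the preimage of $W$ under $e^{r-1}$, for $r\in[3]$. Then $\dim W_r=n_{r-1}+k$, $eW_r\subset W_{r-1}$, and
$$W_1\subset\ker e\subset W_2\subset\ker e^2\subset W_3.$$
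We consider the conditions
\begin{equation}\label{ineq}
\dim(F_{n_{r-1}+i}\cap W_r)\ge n_{r-1}+j_r(i)\qquad(r\in[3],\ 0\le i\le2k).
\end{equation}
For a flag $F$ we abbreviate
$$M_r=F_{n_r},\qquad P_r=F_{n_{r-1}+k-s},\qquad Q_r=F_{n_r-s}.$$
The conditions \eqref{ineq} with $i\le k-s$ or $i\ge2k-s$ say exactly that $P_r\subset W_r\subset Q_r$.

\subsection{The auxiliary subspace}

\begin{lem}\label{stratum}
A flag $F\in\cB_e$ lies in $\cB_T$ if and only if there is a $W$ for which all the conditions \eqref{ineq} are equalities and
\begin{equation}\label{transverse}
M_1\cap\ker e=W_1,\qquad M_2\cap\ker e^2=W_2.
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $W$ satisfies \eqref{transverse} and $M_{r-1}\subset W_r\subset M_r$ for all $r$. Counting dimensions gives $W_2=M_1+\ker e$ and $W_3=M_2+\ker e^2$. Let $F'=F_{n_{r-1}+i}$ with $0\le i\le 2k$, and write $\dim(F'\cap W_r)=n_{r-1}+j$. We have
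$$\begin{array}{lll}
r=1:& F'\subset\ker e^2,& F'\cap W_1=F'\cap\ker e;\\
r=2:& F'\cap\ker e^2=F'\cap W_2,& F'\cap W_2=M_1+(F'\cap\ker e);\\
r=3:& F'\supset\ker e,& F'\cap W_3=M_2+(F'\cap\ker e^2).
\end{array}$$
So the dimensions of $F'\cap\ker e$ and $F'\cap\ker e^2$ are $(j,i)$, $(k+j,2k+j)$ and $(2k,3k+j)$ in the three cases. These are the numbers prescribed by $T$ exactly when $j=j_r(i)$. Under our assumption on $W$, therefore, $F\in\cB_T$ if and only if \eqref{ineq} holds with equality. Since \eqref{ineq} implies $M_{r-1}\subset W_r\subset M_r$, this proves sufficiency.

It remains to find such a $W$ for $F\in\cB_T$. Take $W=M_1\cap\ker e$, which has dimension $k$. Since $M_1\subset\ker e^2$, we have $eM_1\subset W$, so $M_1\subset W_2$. By dimension $W_2=M_1+\ker e$. The tableau gives $\ker e\subset M_2$ and $\dim(M_2\cap\ker e^2)=3k$, so $M_2\cap\ker e^2=W_2$. Finally $eM_2\subset M_2\cap\ker e^2=W_2$, so $M_2\subset W_3$.
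\end{proof}

For $D\subset E$ of size $s$, let $W(D)$ be spanned by the $v_{c,1}$ with $c\in D\cup(R\setminus R_0)$.

\begin{lem}\label{stable}
An $S$-stable subspace $W$ satisfies \eqref{ineq} for $F=F_u$ if and only if $W=W(D)$ for a solution $D$.
\end{lem}
\begin{proof}
An $S$-stable $W$ is spanned by some of the $v_{c,1}$. The inclusions $P_1\subset W\subset Q_1$ say that $W=W(D)$ for some $D\subset E$ of size $s$. For this $W$, the space $W_r$ is spanned by all $v_{c,j}$ with $j<r$, together with the $v_{c,r}$ with $c\in D\cup(R\setminus R_0)$.

The first $n_{r-1}+k-s$ letters of $u$ contain each color of $R\setminus R_0$ exactly $r$ times and every other color $r-1$ times. The next $k$ letters contribute the vectors $v_{c,r}$ with $c\in E$, in the $r$th order. Hence $P_r\subset W_r\subset Q_r$, and
\begin{equation}\label{complement}
W_r=P_r\oplus\langle v_{c,r}:c\in D\rangle.
\end{equation}
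For $i\in[k]$, the condition \eqref{ineq} at the index $k-s+i$ now reads $|D\cap E_{r,i}|\ge|I_r\cap[i]|$.
\end{proof}

\subsection{Deforming the fixed point}
We first give a sufficient condition for a flag to lie in $K_T$.

\begin{lem}\label{sufficient}
Suppose that a complete flag $F$ and a subspace $W$ satisfy \eqref{ineq} and
\begin{equation}\label{onto}
P_r+eM_r=W_r,\qquad eQ_r\subset P_r\qquad(r\in[3]).
\end{equation}
Then $F\in K_T$.
\end{lem}
\begin{proof}
Fix $W$, and let $\mathcal N$ be the variety of all complete flags satisfying \eqref{ineq} and \eqref{onto}. For such a flag we have $eP_r\subset W_{r-1}\subset M_{r-1}$, $eQ_r\subset P_r$ and $eM_r\subset W_r\subset Q_r$. Thus $\mathcal N\subset\cB_e$. We show that $\mathcal N$ is irreducible and that its general member lies in $\cB_T$.

Consider all tuples of subspaces $(M_1,M_2,P_1,P_2,P_3)$, of the dimensions above, with
$$W_1\subset M_1\subset W_2\subset M_2\subset W_3,\qquad M_{r-1}\subset P_r\subset W_r,$$
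where $M_0=0$ and $M_3=V$. They form a tower of Grassmannian bundles, hence an irreducible variety. Every tuple satisfies $eM_r\subset W_r$. Let $\Omega$ be the open subset on which the three maps $e:M_r\to W_r/P_r$ are surjective. It is nonempty, since it contains the tuple of $F$.

Over $\Omega$, the kernel of the $r$th map is a subbundle of rank $n_r-s$ containing $W_r$. The conditions \eqref{onto} say that the tuple of a flag lies in $\Omega$ and that $Q_r$ is this kernel. The rest of the flag consists of complete flags in $P_r/M_{r-1}$, $Q_r/P_r$ and $M_r/Q_r$. The first and the last are arbitrary. By \eqref{ineq}, the $i$th member of the middle one must meet $W_r/P_r$ in dimension at least $|I_r\cap[i]|$. This defines a Schubert variety. It is irreducible, and equality holds on a dense open subset. So $\mathcal N\to\Omega$ is locally trivial with irreducible fibers. Hence $\mathcal N$ is irreducible, and its general member satisfies \eqref{ineq} with equality.

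For $r=1,2$, the spaces $M_r/W_r$ and $\ker e^r/W_r$ have dimension $k$ inside $W_{r+1}/W_r$, which has dimension $2k$. For a general tuple they are complementary, and this is \eqref{transverse}. By Lemma \ref{stratum}, the general member of $\mathcal N$ lies in $\cB_T$. Therefore $\mathcal N\subset K_T$.
\end{proof}

The flag $F_u$ itself fails the first condition in \eqref{onto}. The repeated colors $R_r$ allow us to achieve it by a deformation.

\begin{lem}\label{curve}
If a solution $D$ exists, there is an algebraic family of flags $F(\xi)$, $\xi\in\Bbbk$, with $F(0)=F_u$ and $F(\xi)\in K_T$ for $\xi\ne0$.
\end{lem}
\begin{proof}
Let $W=W(D)$, and let $M_r,P_r,Q_r$ refer to $F_u$. Choose bijections $\phi_r:R_r\to D$. Since $R_r$ and $R_{r-1}$ are disjoint, each $c\in R_r$ occurs twice in $u^r$, and no other color is repeated there. Let $y_{r,c}\in P_r$ be the basis vector contributed by the first of these two occurrences. The second occurrence is among the last $s$ letters of $u^r$, and $e$ maps its vector to $y_{r,c}$. Every other vector contributed by $u^r$ is mapped into $M_{r-1}$. Therefore
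\begin{equation}\label{images}
eQ_r\subset M_{r-1},\qquad M_{r-1}+eM_r=M_{r-1}+\langle y_{r,c}:c\in R_r\rangle.
\end{equation}

Let $g_\xi\in GL(V)$ send $y_{r,c}$ to $y_{r,c}+\xi v_{\phi_r(c),r}$, for all $r\in[3]$ and $c\in R_r$, and fix the other basis vectors. Put $F(\xi)=g_\xi F_u$. The two basis vectors in this formula lie in $W_r$ and not in $M_{r-1}$. So $g_\xi$ preserves all the spaces $M_r$, $W_r$ and $Q_r$. By Lemma \ref{stable} the flag $F_u$ satisfies \eqref{ineq}, and hence so does $F(\xi)$.

By \eqref{images}, we have $eQ_r\subset M_{r-1}\subset g_\xi P_r$. The space $g_\xi P_r+eM_r$ lies in $W_r$, and it contains both $y_{r,c}$ and $y_{r,c}+\xi v_{\phi_r(c),r}$ for every $c\in R_r$. For $\xi\ne0$ it therefore contains $P_r$ and all $v_{d,r}$ with $d\in D$. By \eqref{complement} it equals $W_r$. Thus $F(\xi)$ satisfies \eqref{onto}, and Lemma \ref{sufficient} gives $F(\xi)\in K_T$.
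\end{proof}

\end{document}
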